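\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\KK}{\boldsymbol{\mathfrak K}}
\newcommand{\NN}{\mathbf N}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Second-order regularity for $(s,p)$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that local weak solutions of the fractional $p$-Laplace equation with
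$p\in(1,2)$ and $s>\frac{p-1}p$ have weak second derivatives, locally integrable
to every power $q<1+sp$. In particular, the $W^{2,2}$-estimate known for
$p$-harmonic functions holds whenever $sp>1$, with a constant that is stable as
$s\uparrow1$. It fails for $sp\le\frac12$. The method extends to systems, where
it yields H\"older continuous gradients in the plane for an explicit range of
$s$. For the classical $p$-Poisson system with $p>2$ and smooth data, it gives
the optimal order of differentiability in $L^p$, namely any order below
$p'+\frac1p$, in all dimensions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns derivatives of order higher than one of local weak solutions to
\begin{equation}\label{PDE}
 (-\Delta_p)^su=0\quad\text{in }\Omega .
\end{equation}
Throughout, $\Omega\subset\R^N$ is open, $N\ge2$, $s\in(0,1)$ and $p>1$. Such
solutions are called $(s,p)$-harmonic; see Definition~\ref{def:sol}. We leave
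aside the linear case $p=2$, in which they are smooth.

Classical $p$-harmonic functions with $p\in(1,2)$ belong to $W^{2,2}_\loc$;
see \cite{AF,MW}. B\"ogelein, Duzaar, Liao, Molica Bisci \& Servadei
\cite{BDLMS} found a fractional counterpart of this fact: for $q\ge2$,
\begin{equation}\label{old}
 \nabla u\in W^{\theta,q}_\loc\quad\text{for all }
 \theta<\max\Big\{\frac{sp}q,\frac{1-(1-s)p}{q-1}\Big\}.
\end{equation}
This bound is smaller than $1$ for each $s<1$, so second derivatives appear only
in the formal limit $s\uparrow1$. H\"older continuity of the gradient has since
been proved in large ranges of parameters \cite{GJS,Zh}. To our knowledge,
however, the existence of second derivatives has not been established in the
literature for any $p\in(1,2)$ and $s\in(0,1)$.

Our \textbf{main result} is that second derivatives exist, and lie in
$L^q_\loc$ for all $q<1+sp$, when $p\in(1,2)$ and $sp>p-1$. Thus the
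$W^{2,2}$-estimate holds for the nonlocal equation itself as soon as $sp>1$.
Moreover, for every $s\in(0,1)$ the bound in \eqref{old} can be raised to
$\frac{1+sp}q$. Some restriction on $s$ is necessary for $W^{2,2}$-regularity,
because we construct a counterexample whenever $sp\le\frac12$.

The difference quotient method tests the equation with at most two derivatives of
the solution. We show that one can use any number of derivatives below
\begin{equation}\label{alphap}
 \al_p:=1+\min\{p,p'\}\in(2,3),\qquad p':=\tfrac p{p-1}.
\end{equation}
This needs no maximum principle, and it gives new information even for the
classical $p$-Laplacian.

\subsection{Results}
For $B_R\equiv B_R(x_o)\Subset\Omega$ we write
\[
 \KK(R):=R^{s-\frac Np}(1-s)^{\frac1p}[u]_{W^{s,p}(B_R)}
 +\|u\|_{L^\infty(B_R)}+\Tail(u;R).
\]
A constant is \emph{stable} if it stays bounded as $s\uparrow1$ while the other
parameters are fixed.

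\begin{theorem}[$W^{2,q}$-regularity]\label{thm:W2q}
Let $p\in(1,2)$, $s\in(\frac{p-1}p,1)$ and $1\le q<1+sp$. Every locally bounded
$(s,p)$-harmonic function $u$ belongs to $W^{2,q}_\loc(\Omega)$, and
\[
 \|\nabla^2u\|_{L^q(B_{R/4})}\le CR^{\frac Nq-2}\KK(R)
 \qquad\text{for all }B_R\Subset\Omega,
\]
with a stable constant $C=C(N,p,s,q)$. In particular $u\in W^{2,p}_\loc(\Omega)$,
and $u\in W^{2,2}_\loc(\Omega)$ if $sp>1$.
\end{theorem}

The next statement has no restriction on $s$.

\begin{theorem}[Fractional differentiability]\label{thm:frac}
Let $p\in(1,2)$, $s\in(0,1)$, $q\in[2,\infty)$ and $0<\theta<\frac{1+sp}q$.
Every locally bounded $(s,p)$-harmonic function satisfies
$\nabla u\in W^{\theta,q}_\loc(\Omega)$. If $B_1\Subset\Omega$, then
\[
 \|u\|_{W^{1+\theta,q}(B_{1/4})}\le C\,\KK(1)
\]
with a stable constant $C=C(N,p,s,q,\theta)$.
\end{theorem}

A $p$-harmonic function is smooth where its gradient does not vanish. This is
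false in the nonlocal setting, and the integrability of the Hessian at such
points has an exact threshold.

\begin{theorem}[Optimal regularity at non-critical points]\label{thm:sharp}
Let $p\in(1,2)$.
\begin{enumerate}
\item[(i)] Let $sp>p-1$, and let a locally bounded $(s,p)$-harmonic function $u$
be differentiable at $x_o\in\Omega$ with $\nabla u(x_o)\ne0$. If
$q\in(1,\infty)$ and $q(1-sp)<1$, then $u\in W^{2,q}$ near $x_o$.
\item[(ii)] Let $sp<1$. There is a bounded function $u$, which is
$(s,p)$-harmonic and $C^1$ in $B_1$ with $\nabla u(0)\neq0$, such that
$\nabla u\notin W^{sp+\frac1q,q}$ near $0$ for every $q\in(1,\infty)$. Hence
$u\notin W^{2,q}_\loc$ if $q(1-sp)\ge1$. In particular,
$u\notin W^{2,2}_\loc$ if $sp\le\frac12$.
\end{enumerate}
\end{theorem}

For vector-valued solutions we obtain the following.

\begin{theorem}[Systems]\label{thm:sys}
Let $p\in(1,\infty)\setminus\{2\}$, $s\in(0,1)$, and let $u$ be a locally bounded
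$(s,p)$-harmonic map into $\R^k$. Then
\[
 u\in W^{\theta,p}_\loc(\Omega,\R^k)\qquad\text{for all }
 \theta<s+\frac{\al_p}{\max\{p,2\}}.
\]
If $N=2$ and $(1-s)p<\al_p-2$, then $Du$ is locally H\"older continuous.
\end{theorem}

The last theorem is the counterpart for $s=1$.

\begin{theorem}[The $p$-Poisson system]\label{thm:local}
Let $p\in(1,\infty)\setminus\{2\}$, $f\in C^\infty(\Omega,\R^k)$, and let
$u\in W^{1,p}_\loc(\Omega,\R^k)$ be a weak solution of
$-\operatorname{div}(|Du|^{p-2}Du)=f$. For all $\al\in(2,\al_p)$,
\begin{equation}\label{local}
 |Du|^{\frac p2-1}Du\in W^{\frac\al2,2}_\loc(\Omega)\quad\text{and}\quad
 |Du|^{\frac p\al-1}Du\in W^{1,\al}_\loc(\Omega).
\end{equation}
If $p>2$, then $u\in W^{\theta,p}_\loc$ for all $\theta<p'+\frac1p$. If $p<2$ and
$f=0$, then $u\in W^{2,q}_\loc$ for all $q<1+p$.
\end{theorem}

For $p>2$ all of these exponents are optimal. Indeed, $u=|x_1|^{p'}$ solves the
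equation with constant $f$. It violates both assertions of \eqref{local} for
$\al=\al_p$, and it does not belong to $W^{p'+\frac1p,p}_\loc$.

\begin{remark}\upshape
We do not claim that the exponents in Theorems~\ref{thm:W2q}, \ref{thm:frac} and
\ref{thm:sys} are optimal. For $p\in(1,2)$ we leave open whether
$W^{2,2}_\loc$-regularity holds when $\frac12<sp\le1$, and whether second
derivatives exist when $sp\le p-1$.
\end{remark}

\subsection{Brief account of earlier work}
Local boundedness and H\"older continuity for \eqref{PDE} are due to Di Castro,
Kuusi \& Palatucci \cite{DKP}. Finite differences were brought into the subject
by Brasco \& Lindgren \cite{BL}, and led to explicit H\"older exponents in
\cite{BLS,GL}. The results closest to ours are those of \cite{BDLMS,BDLMS2} and
of Diening, Kim, Lee \& Nowak \cite{DKLN}; the latter paper also covers systems.
In the $L^p$-scale they reach the order $\min\{\frac{sp}{p-2},s+\frac2p\}$ for
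$p>2$, and the order $1+\max\{\frac{sp}2,1-(1-s)p\}$ for $p<2$.

Lipschitz continuity was proved by Biswas \& Topp \cite{BT} for $sp>p-1$, and the
range was enlarged in \cite{BS}. Giovagnoli, Jesus \& Silvestre \cite{GJS}
obtained H\"older continuity of the gradient for $2\le p<\frac2{1-s}$. Zhang
\cite{Zh} did so for globally bounded solutions with $p<2$ and $sp>p-1$. For
equations with a right-hand side we refer to \cite{BDLM,GJ}.

In the local case, \eqref{local} with $\al=2$ goes back to Uhlenbeck \cite{Uh}.
For $p>2$ it gives $u\in W^{\theta,p}_\loc$ for $\theta<1+\frac2p$; see
\cite{BrS}. Second-order estimates with better weights, or with a small gain of
integrability, can be found in \cite{CM,DPZZ,Kim}. In the plane the optimal
regularity of scalar $p$-harmonic functions is known \cite{IM}.
Theorem~\ref{thm:local} can be viewed as the $L^p$-analogue of the
$C^{p'}$-regularity conjecture, whose planar case was settled in \cite{ATU}.

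\subsection{Master plan}
Let $L=|\mathrm d/\mathrm dt|^\al$. For $\al\le2$ the semigroup $e^{-\eps L}$
decreases every $L^p$-norm, and the Stroock--Varopoulos inequality quantifies the
decrease. For $\al>2$ its kernel changes sign, and Li \& Sire \cite{LS} showed
that the decrease fails when $p$ is close to $1$ or large; see also \cite{LM}.
In Section~\ref{sec:1d} we verify that it persists for $\al<\al_p$, also for
functions that change sign. The proof compares two levels of a function at a
time, through an integral of the kind studied by Nguyen \cite{Ng}.

In Section~\ref{sec:energy} we translate $u$ locally by an amount $t$ and apply
$e^{-\eps L}$ in the variable $t$. This produces a competitor. Its energy cannot
be lower than that of $u$, so the quantity that measures the decrease is bounded.
The use of minimality in place of a differentiated equation follows Savar\'e
\cite{Sa}, and localized translations were applied to nonlocal energies by Savin
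\& Valdinoci \cite{SV}. In Section~\ref{sec:frac} the resulting energy inequality
gives Theorems~\ref{thm:frac} and~\ref{thm:sys}, and thereby
Theorem~\ref{thm:W2q} for $sp>1$.

The range $p-1<sp\le1$ requires more, and is treated in Section~\ref{sec:W2q}.
Where $u$ is close to a non-constant affine function, a partial hodograph
transform (cf.~\cite{KN}) freezes the singular factor $|u(x)-u(y)|^{p-2}$ and
leaves a smooth nonlinearity. The energy inequality then counts the cubes on
which this argument is unavailable. Section~\ref{sec:ex} contains the
counterexample, and Section~\ref{sec:local} deals with the local case.

\section{Preliminaries}
\subsection{Notation}
The letters $C$ and $c$ denote large and small positive constants, and
$A\asymp B$ means $cB\le A\le CB$. We fix $d:=10^{-4}$ and put
\[
 K(z):=|z|^{-N-sp},\qquad \tau_hw:=w(\cdot+h)-w,\qquad
 \Delta_hw:=\tau_hw+\tau_{-h}w .
\]
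For $a\in\R^k$ and $\gamma>0$ let $V_\gamma(a):=|a|^{\gamma-1}a$, and let
$J:=V_{p-1}$. As usual,
\[
 \Tail(u;R)^{p-1}:=R^{sp}\int_{\R^N\setminus B_R(x_o)}|u(y)|^{p-1}K(y-x_o)\dd y .
\]

\begin{definition}\label{def:sol}
A map $u\in W^{s,p}_\loc(\Omega,\R^k)$ with
$\int_{\R^N}|u|^{p-1}(1+|y|)^{-N-sp}\dd y<\infty$ is $(s,p)$-harmonic in $\Omega$ if
\[
 \iint_{\R^N\times\R^N} J(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))K(x-y)\dd x\dd y=0
\]
for all $\varphi\in W^{s,p}(\Omega,\R^k)$ with compact support in $\Omega$. We
speak of an $(s,p)$-harmonic function if $k=1$.
\end{definition}

We use three known facts about locally bounded $(s,p)$-harmonic functions with
$p\in(1,2)$.
\begin{enumerate}
\item[(R1)] If $B_1\Subset\Omega$ and $r<\infty$, then
$\|\nabla u\|_{L^r(B_{1/2})}\le C(N,p,s,r)\KK(1)$ with a stable constant
\cite[Theorem 1.2]{BDLMS}.
\item[(R2)] If $sp>p-1$, then $u$ is locally Lipschitz continuous \cite{BT}.
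\item[(R3)] $u$ is a viscosity solution \cite{KKL}. Precisely, let $\tilde u$
equal $u$ outside a ball $B_\varrho(x)\subset\Omega$. Inside, let it be a
$C^2$-function that touches $u$ from above at $x$, with $\nabla\tilde u(x)\ne0$.
Then $\mathrm{p.v.}\int J(\tau_h\tilde u(x))K(h)\dd h\ge0$. The opposite
inequality holds for touching from below.
\end{enumerate}

\subsection{Algebraic inequalities}
The following relations are standard, cf.~\cite{AF}:
\begin{align}
 |V_\gamma(a)-V_\gamma(b)|&\asymp(|a|+|b|)^{\gamma-1}|a-b|,\label{V}\\
 |b|^p-|a|^p-pJ(a)\cdot(b-a)&\asymp(J(a)-J(b))\cdot(a-b)
 \asymp|V_{\frac p2}(a)-V_{\frac p2}(b)|^2.\label{convex}
\end{align}
By rotational invariance we also have
\begin{equation}\label{average}
 \int_{\mathbb S^{k-1}}V_\gamma(a\cdot\omega)\,\omega\dd\omega
 =c(k,\gamma)V_\gamma(a),\qquad c(k,\gamma)>0 .
\end{equation}
Given $\al\in(2,3)$ and $a_-,a_0,a_+\in\R^k$, let $G:=|a_-|+|a_0|+|a_+|$ and
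$\ell:=\sum_\pm|a_\pm-a_0|$. We define
\[
 \DD(a_-,a_0,a_+):=G^{p-2}|a_+-2a_0+a_-|^2+G^{p-\al}\ell^\al,
\]
with $\DD:=0$ if $G=0$.

\begin{lemma}\label{lem:alg}
With $C=C(k,p,\al)$ we have
\[
 \DD(a_-,a_0,a_+)\le C\big|V_{\frac p2}(a_+)-2V_{\frac p2}(a_0)+V_{\frac p2}(a_-)\big|^2
 +C\sum_\pm\big|V_{\frac p\al}(a_\pm)-V_{\frac p\al}(a_0)\big|^\al .
\]
\end{lemma}
\begin{proof}
We may assume $G=1$ and $|a_+-a_0|\ge|a_--a_0|$. Then $|a_+|+|a_0|\ge\frac13$, so
by \eqref{V} the sum on the right controls $\ell^\al$. This suffices if
$\ell\ge\frac1{10}$. Otherwise $|a_0|\ge\frac3{10}$. Taylor's formula for
$V_{p/2}$ at $a_0$ then bounds $|a_+-2a_0+a_-|^2$ by the first term on the right
plus $C\ell^4$, and $\ell^4\le\ell^\al$.
\end{proof}

\subsection{Finite differences and fractional Sobolev spaces}
\begin{lemma}\label{lem:diff}
Let $q\ge1$, $\gamma\in(0,1)$ and $0<|h|<\frac r2$. Then
\[
 \|\tau_hw\|^q_{L^q(B_{r-2|h|})}\le C(N,q)(1-\gamma)|h|^{\gamma q}
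 [w]^q_{W^{\gamma,q}(B_r)}.
\]
\end{lemma}
\begin{proof}
For $i\ge0$ and $z=4^{-i}h$, the left-hand side is at most
$4^{iq}\|\tau_zw\|^q_{L^q(B_{r-|h|})}$. We average the inequality
$|\tau_zw(x)|\le|w(x+z)-w(y)|+|w(y)-w(x)|$ over $y\in B_{|z|/4}(x+\frac z2)$ and get
\[
 4^{-iq(1-\gamma)}|h|^{-\gamma q}\|\tau_hw\|^q_{L^q(B_{r-2|h|})}\le
 C\iint_{\substack{x,y\in B_r\\|z|/4<|x-y|<|z|}}
 \frac{|w(x)-w(y)|^q}{|x-y|^{N+\gamma q}}\dd x\dd y .
\]
Summation over $i$ gives the claim.
\end{proof}

We also need the classical relation between Nikol'skii and Sobolev spaces; see
\cite[\S\S\,2.5.12 and 3.4.2]{Tr}.

\begin{lemma}\label{lem:Nik}
Let $q\in(1,\infty)$, $n\in\mathbb N$, $0<\theta<\gamma<n$ and $r'<r$. Suppose that
$\|w\|_{L^q(B_{r+nd})}\le M$ and $\|\tau_h^nw\|_{L^q(B_r)}\le M|h|^\gamma$ for
$|h|\le d$. Then $\|w\|_{W^{\theta,q}(B_{r'})}\le CM$. Conversely,
$\|\tau^n_hw\|_{L^q(B_{r-nd})}\le C|h|^\theta\|w\|_{W^{\theta,q}(B_r)}$ for $|h|\le d$.
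\end{lemma}

\section{Energy inequality}
In this section $p\ne2$ and $\al\in(2,\al_p)$.

\subsection{Auxiliary estimates in one variable}\label{sec:1d}
Let $\T=\R/2\pi\mathbb Z$ and $H:=W^{\frac\al2,2}(\T)$. Let $L$ be the Fourier
multiplier with symbol $|n|^\al$, and put $[g]_H:=\|L^{1/2}g\|_2$. Since
$2<\al<3$, a comparison of symbols shows that, for smooth $f,g$ and some $c_\al>0$,
\begin{align}
 Lg&=c_\al\int_\R\big(\tau_hg-hg'-\tfrac12h^2g''\big)\frac{\dd h}{|h|^{1+\al}},\label{L1}\\
 \int_\T fLg\dd t&=c_\al\int_\T\int_0^\infty\big(h^2f'g'-\tau_hf\,\tau_hg\big)
 \frac{\dd h\dd t}{h^{1+\al}}.\label{L2}
\end{align}

\begin{lemma}[Level-crossing estimate]\label{lem:level}
Let $m\colon\R^2\to[0,\infty)$ be bounded and Lipschitz, and put
\[
 M(A,B):=\iint\limits_{\min\{A,B\}<b<a<\max\{A,B\}}\!\!\!m(a,b)\dd a\dd b,\qquad
 \kappa_m(z):=\iint\limits_{b<z<a}\frac{m(z,z)-m(a,b)}{(a-b)^\al}\dd a\dd b .
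\]
Then every $g\in C^\infty(\T,\R)$ satisfies
\[
 \int_\T\int_0^\infty\Big[\tfrac12m(g,g)h^2|g'|^2-M\big(g(t+h),g(t)\big)\Big]
 \frac{\dd h\dd t}{h^{1+\al}}\ge\frac1{\al(\al-1)}\int_\T\kappa_m(g)|g'|^\al\dd t .
\]
\end{lemma}
\begin{proof}
All integrals converge absolutely because $2<\al<3$. For $\eps\in(0,1)$ we split
$M=M_1+M_2$, where $M_1$ comes from the pairs with $a-b>\eps$.

\emph{Step 1: Distant levels.} Fix $b<a$. Let $I(a,b)$ be the integral of
$h^{-1-\al}$ over those $(t,h)\in\T\times(0,\infty)$ for which one of
$g(t),g(t+h)$ is below $b$ and the other is above $a$. A \emph{crossing} is a
component $(t_1,t_2)$ of $\{b<g<a\}\subset\R$ with $\{g(t_1),g(t_2)\}=\{a,b\}$.
For each such $(t,h)$ the interval $[t,t+h]$ contains a crossing. By periodicity,
$I(a,b)$ is therefore at most the sum, over all crossings modulo $2\pi$, of
\[
 \int_{-\infty}^{t_1}\int_{t_2}^\infty\frac{\dd y\dd x}{(y-x)^{1+\al}}
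 =\frac{(t_2-t_1)^{1-\al}}{\al(\al-1)}
 \le\frac{(a-b)^{-\al}}{\al(\al-1)}\int_{t_1}^{t_2}|g'|^\al\dd t .
\]
Here we used H\"older's inequality. The crossings are disjoint and $m\ge0$, so
\begin{equation}\label{far}
\begin{split}
 \int_\T\int_0^\infty M_1\big(g(t+h),g(t)\big)\frac{\dd h\dd t}{h^{1+\al}}
 &=\iint_{a-b>\eps}m\,I\dd a\dd b\\
 &\le\int_\T\frac{|g'|^\al}{\al(\al-1)}
 \iint_{\substack{b<g(t)<a\\a-b>\eps}}\frac{m(a,b)}{(a-b)^\al}\dd a\dd b\dd t .
\end{split}
\end{equation}

\emph{Step 2: Nearby levels.} The domain of integration in $M_2(A,B)$ has area
$\ell(|A-B|)$, where $\ell(r)=\frac12r^2-\frac12(r-\eps)_+^2$ and
$\ell'(r)=\min\{r,\eps\}$. Since $m$ is Lipschitz and $\tau_hg=hg'+O(h^2)$,
\[
 \big|M_2\big(g(t+h),g(t)\big)-m(g,g)\,\ell(h|g'|)\big|\le C(m,g)\,h^2\min\{h,\eps\}.
\]
The integral of this error against $h^{-1-\al}$ is $O(\eps^{3-\al})$. Furthermore,
for every $z\in\R$,
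\[
 \int_0^\infty\big[\tfrac12h^2|g'|^2-\ell(h|g'|)\big]\frac{\dd h}{h^{1+\al}}
 =\frac{|g'|^\al\eps^{2-\al}}{\al(\al-1)(\al-2)}
 =\frac{|g'|^\al}{\al(\al-1)}\iint_{\substack{b<z<a\\a-b>\eps}}\frac{\dd a\dd b}{(a-b)^\al}.
\]
We take $z=g(t)$, multiply by $m(g,g)$, integrate over $\T$ and subtract
\eqref{far}. The claim follows as $\eps\downarrow0$.
\end{proof}

For $g\in L^p(\T,\R^k)$ we introduce
\[
 \NN(g):=\big[V_{\frac p2}(g)\big]_H^2
 +\int_\T\big|\big(V_{\frac p\al}(g)\big)'\big|^\al\dd t\in[0,\infty].
\]
This functional is lower semicontinuous on $L^p$. By Lemma~\ref{lem:alg} and
Plancherel's theorem,
\begin{equation}\label{DN}
 \int_\T\DD\big(g(t-\lambda),g(t),g(t+\lambda)\big)\dd t\le C|\lambda|^\al\,\NN(g).
\end{equation}

\begin{lemma}\label{lem:coercive}
Every $g\in C^\infty(\T,\R^k)$ satisfies
$\int_\T J(g)\cdot Lg\dd t\ge c(k,p,\al)\,\NN(g)$.
\end{lemma}
\begin{proof}
By \eqref{average} and Jensen's inequality it suffices to treat $k=1$.

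\emph{The case $p<2$.} Fix a standard mollifier $\varphi$. Let $w:=J'*\varphi$ and
$\langle z\rangle:=1+|z|$, so that $w\asymp\langle z\rangle^{p-2}$ and
$|w'|\le C\langle z\rangle^{p-3}$. For $\lambda\in(0,1)$ consider
\[
 m(a,b):=(1-\lambda)\big(w(a)+w(b)\big)+\lambda\big(\sqrt{w(a)}-\sqrt{w(b)}\big)^2\ge0 .
\]
Then $m(a,b)=w(a)+w(b)-2\lambda\sqrt{w(a)w(b)}$. With the odd primitives $\phi$ of
$w$ and $\psi$ of $\sqrt w$, this gives
\[
 M(A,B)=(\phi(A)-\phi(B))(A-B)-\lambda(\psi(A)-\psi(B))^2 .
\]
Integrating out one of the two variables in $\kappa_m$, we find
\[
 (\al-1)\kappa_m(z)\ge(1-\lambda)\int_\R\frac{w(z)-w(a)}{|a-z|^{\al-1}}\dd a
 -2\lambda\int_\R\frac{\big(\sqrt{w(a)}-\sqrt{w(z)}\big)^2}{|a-z|^{\al-1}}\dd a .
\]
The first integral is a positive multiple of $(-\Delta)^{\frac{\al-2}2}w(z)$. For
$0<\beta<1$ the Fourier transform of $|z|^{-\beta}$ is a positive multiple of
$|\xi|^{\beta-1}$. We use this for $\beta=2-p$ and for $\beta=\al-p$; here the
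condition $\al<1+p$ enters. It shows that the first integral equals
$c\,(|\cdot|^{p-\al}*\varphi)(z)\ge c\langle z\rangle^{p-\al}$.

In the second integral, the numerator is at most $C\langle z\rangle^{p-4}|a-z|^2$
if $|a-z|\le\frac12\langle z\rangle$. Elsewhere the integrand is at most
$C(w(a)+w(z))(\langle z\rangle+|a|)^{1-\al}$. Hence this integral is at most
$C\langle z\rangle^{p-\al}$. For a small $\lambda=\lambda(p,\al)$ we conclude that
$\kappa_m\ge c\langle z\rangle^{p-\al}$.

We now apply Lemma~\ref{lem:level} and \eqref{L2} to $g/\delta$, with $\delta>0$,
and multiply by $\delta^p$. The result is
\begin{equation}\label{delta}
 \int_\T\phi_\delta(g)Lg\dd t\ge c\,[\psi_\delta(g)]_H^2
 +c\int_\T|(\chi_\delta(g))'|^\al\dd t,
\end{equation}
where $\phi_\delta=\delta^{p-1}\phi(\frac\cdot\delta)$,
$\psi_\delta=\delta^{p/2}\psi(\frac\cdot\delta)$ and
$\chi_\delta(z)=\int_0^z(\delta+|a|)^{\frac p\al-1}\dd a$. As $\delta\downarrow0$
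these functions converge locally uniformly to $J$ and to positive multiples of
$V_{p/2}$ and $V_{p/\al}$, respectively. Lower semicontinuity gives the claim.

\emph{The case $p>2$.} We use \eqref{delta} for the exponent $p'<2$, with the
smooth function $f_\delta:=\phi_\delta^{-1}(g)$ in place of $g$. The left-hand side
is $\int gLf_\delta=\int f_\delta Lg$, and $f_\delta\to J(g)$ uniformly. It remains
to note that $V_{p'/2}\circ J=V_{p/2}$ and $V_{p'/\al}\circ J=V_{p/\al}$.
\end{proof}

Let $S_\eps:=e^{-\eps L}$. This is the convolution with a rescaling of the inverse
Fourier transform of $e^{-|\xi|^\al}$, which is even, integrable and of integral
one. Thus the operators $S_\eps$ are uniformly bounded on $L^p$ and on $L^\infty$.
Moreover, $S_\eps g$ is smooth and $S_\eps g\to g$ in $L^p$. For a smooth weight
$\rho>0$ we put
\[
 \QQ_\eps(g):=\frac1\eps\int_\T\rho\,\big(|g|^p-|S_\eps g|^p\big)\dd t .
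\]

\begin{lemma}\label{lem:weight}
Let $\|\log\rho\|_{C^4(\T)}\le M$ and $g\in L^p(\T,\R^k)$. With constants that
depend only on $k,p,\al$ and $M$, the following holds.
\begin{enumerate}
\item[(a)] $\QQ_\eps(g)\ge-C\|g\|_p^p$ and
$\liminf_{\eps\downarrow0}\QQ_\eps(g)\ge c\,\NN(g)-C\|g\|_p^p$.
\item[(b)] If $\osc g\le M$, then $\QQ_\eps(g)\ge-C(1+\|g\|_\infty^{p-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\frac{\mathrm d}{\mathrm d\eps}\int\rho|S_\eps g|^p
=-p\int\rho J(S_\eps g)\cdot LS_\eps g$. In view of the properties of $S_\eps$ and
the lower semicontinuity of $\NN$, and after enlarging $M$, it suffices to show
for smooth $g$ that
\begin{align}
 \int_\T\rho J(g)\cdot Lg\dd t&\ge c\,\NN(g)-C\|g\|_p^p,\label{wa}\\
 \int_\T\rho J(g)\cdot Lg\dd t&\ge-C(1+\|g\|_\infty^{p-1})\quad\text{if }\osc g\le M.\label{wb}
\end{align}

Write $g=bf$ with $b:=\rho^{-1/p}$, so that $\rho J(g)=b^{-1}J(f)$. Put $P:=|f|^p$
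and $W:=V_{p/2}(f)$. By \eqref{L1},
\[
 \int_\T\rho J(g)\cdot Lg=\int_\T J(f)\cdot Lf+\int_\T P\,b^{-1}Lb
 +c_\al\int_\R I(h)\frac{\dd h}{|h|^{1+\al}},
\]
where $I(h):=\int_\T b^{-1}J(f)\cdot(\tau_hb\,\tau_hf-h^2b'f')\dd t$. We have
$pJ(f)\cdot f'=P'$, and $pJ(f)\cdot\tau_hf=\tau_hP+O(|\tau_hW|^2)$ by
\eqref{convex}. Integration by parts gives
\[
 pI(h)=\int_\T P\Big[\tau_{-h}\Big(\frac{\tau_hb}b\Big)+h^2\Big(\frac{b'}b\Big)'\Big]\dd t
 +O\big(|h|\,\|\tau_hW\|_2^2\big).
\]
The bracket is $O(\min\{|h|^3,h^2\})$. Hence
$|I(h)|\le C\min\{|h|^3,h^2\}\|W\|^2_{W^{1,2}}$, and Lemma~\ref{lem:coercive} yields
\[
 \int_\T\rho J(g)\cdot Lg\ge c\,\NN(f)-C\|W\|_{W^{1,2}}^2
 \ge\tfrac c2\,\NN(f)-C\|f\|_p^p .
\]
In the last step we interpolated, using $\al>2$. Since
$\NN(g)\le C(\NN(f)+\|f\|_p^p)$, this proves \eqref{wa}. The same computation with
$p=2$ gives G\aa rding's inequality
$\int\rho\,aLa\ge c\|a\|_H^2-C\|a\|_2^2$.

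For \eqref{wb} we may take $k=1$, by \eqref{average}. Write $g=z+a$ with $z:=g(0)$
and $|a|\le M$. By \eqref{wa} we only have to consider large $|z|$. Then
\[
 J(z+a)=J(z)+|z|^{p-2}\big[(p-1)a+|z|^{-1}\Theta_z(a)\big],
\]
where $\Theta_z(0)=0$ and each derivative of $\Theta_z$ is bounded on $[-M,M]$
uniformly in $z$. The composition estimate in $H\cap L^\infty$
\cite[Theorem 2.87]{BCD} gives $\|\Theta_z(a)\|_H\le C\|a\|_H$. Consequently
\[
 \int_\T\rho J(g)Lg\ge J(z)\int_\T aL\rho
 +|z|^{p-2}\Big[\Big(c-\frac C{|z|}\Big)\|a\|_H^2-C\Big]\ge-C|z|^{p-1}.\qedhere
\]
\end{proof}

\subsection{Energy inequality for $(s,p)$-harmonic maps}\label{sec:energy}
We abbreviate $U_h(x,y):=u(x+h)-u(y+h)$ and $U:=U_0$.

\begin{proposition}[Energy inequality]\label{prop:energy}
Let $u$ be an $(s,p)$-harmonic map with $B_1\Subset\Omega$ and $\KK(1)\le1$. Then,
for $|h|\le d$,
\[
 (1-s)\iint_{B_{1/2}\times B_{1/2}}\DD(U_{-h},U,U_h)\,K(x-y)\dd x\dd y
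 \le\frac{C(N,k,p,\al)}s\,|h|^\al .
\]
\end{proposition}
\begin{proof}
Let $h=\lambda e$ with $|e|=1$. Choose $\chi\in C_c^\infty(B_{3/4},[0,1])$ with
$\chi=1$ on $B_{5/8}$ and $|\nabla\chi|\le10$. Choose $\kappa\in C^\infty(\T)$ with
$\kappa(t)=t$ for $|t|\le2d$ and $|\kappa|\le3d$. Then
$\Phi_t(x):=x+\kappa(t)\chi(x)e$ is a diffeomorphism of $\R^N$ that equals the
identity outside $B_{3/4}$. We set
\[
 v(x,t):=u(\Phi_t(x)),\qquad g_{x,y}(t):=v(x,t)-v(y,t).
\]
Under $\Phi_t\times\Phi_t$ the measure $K\dd x\dd y$ pulls back to
$\rho_{x,y}(t)K\dd x\dd y$, where
\[
 \rho_{x,y}=\Big|\frac{x-y}{|x-y|}+\kappa\,\frac{\chi(x)-\chi(y)}{|x-y|}\,e\Big|^{-N-sp}
 \big(1+\kappa\,\partial_e\chi(x)\big)\big(1+\kappa\,\partial_e\chi(y)\big).
\]
Note that $\|\log\rho_{x,y}\|_{C^4(\T)}\le C(N,p)$.

Let $S_\eps$ act in the variable $t$, and put
$\varphi_t:=(S_\eps v)(\cdot,t)-v(\cdot,t)$. This is an integral of the maps
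$v(\cdot,t')-v(\cdot,t)$ against a finite signed measure in $t'$. It therefore lies
in $W^{s,p}(B_1)\cap L^\infty$ and vanishes outside $B_{3/4}$. We test the equation
with $\varphi_t\circ\Phi_t^{-1}$ and change variables. For every $t$ this gives
\[
 \iint\rho_{x,y}\,J(g_{x,y})\cdot\big(S_\eps g_{x,y}-g_{x,y}\big)K\dd x\dd y=0 .
\]
By convexity and an integration in $t$,
\begin{equation}\label{minimal}
 \iint_{\R^N\times\R^N}\QQ_\eps(g_{x,y})\,K\dd x\dd y\le0,
\end{equation}
where $\QQ_\eps$ is formed with the weight $\rho_{x,y}$.

If $x,y\notin B_{3/4}$, then $g_{x,y}$ is constant and $\QQ_\eps(g_{x,y})=0$. If
$x\in B_{3/4}$ and $y\notin B_1$, then $\osc g_{x,y}\le2$ and
$|g_{x,y}|\le1+|u(y)|$. In this case
$|\QQ_\eps(g_{x,y})|\le\frac C\eps(1+|u(y)|^{p-1})$, so \eqref{minimal} converges
absolutely. By Lemma~\ref{lem:weight}(b), we even have the lower bound
$\QQ_\eps(g_{x,y})\ge-C(1+|u(y)|^{p-1})$. The same holds with $x$ and $y$
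interchanged. Hence
\[
 \iint_{B_1\times B_1}\QQ_\eps(g_{x,y})K\dd x\dd y
 \le C\int_{\R^N\setminus B_1}\frac{1+|u(y)|^{p-1}}{|y|^{N+sp}}\dd y\le\frac Cs .
\]
Moreover, $(1-s)\iint_{B_1\times B_1}\|g_{x,y}\|_p^pK\dd x\dd y\le C$.
Lemma~\ref{lem:weight}(a) and Fatou's lemma now give
\[
 (1-s)\iint_{B_1\times B_1}\NN(g_{x,y})K\dd x\dd y\le\frac Cs .
\]
We insert \eqref{DN} and keep only $|t|\le d$ and $x,y\in B_{5/8}$. For these pairs
$g_{x,y}(t')=U_{t'e}(x,y)$ whenever $|t'|\le2d$. Translating $x$ and $y$ by $te$
finishes the proof.
\end{proof}

\section{Fractional differentiability}\label{sec:frac}
By scaling we assume $B_1\Subset\Omega$ and $\KK(1)\le1$. Let
$\mathcal U:=|U_{-h}|+|U|+|U_h|$. Proposition~\ref{prop:energy} implies
\begin{equation}\label{E2}
 (1-s)\iint_{B_{1/2}\times B_{1/2}}\mathcal U^{p-2}\,
 |\Delta_hu(x)-\Delta_hu(y)|^2K\dd x\dd y\le\frac Cs|h|^\al .
\end{equation}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:frac}}]
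On $B_{2/5}\times B_{2/5}$ consider the measure
$\mathrm d\pi:=(1-s)|x-y|^pK\dd x\dd y$ and the functions
\[
 A:=\frac{|\Delta_hu(x)-\Delta_hu(y)|}{|x-y|},\qquad B:=\frac{\mathcal U}{|x-y|}.
\]
Then \eqref{E2} gives $\int B^{p-2}A^2\dd\pi\le C|h|^\al$. Since
$(1-s)\int_{B_1}|z|^pK(z)\dd z=C(N,p)$, fact (R1) shows that
$\int B^r\dd\pi\le C\|\nabla u\|^r_{L^r(B_{1/2})}\le C$ for all $r\in[1,\infty)$.
As $A\le2B$, we have $A^q\le C(B^{p-2}A^2)^\vartheta B^{q-p\vartheta}$ for every
$\vartheta\in(0,1)$. H\"older's inequality yields
\[
 (1-s)[\Delta_hu]^q_{W^{\gamma,q}(B_{2/5})}=\int A^q\dd\pi\le C|h|^{\vartheta\al},
 \qquad\gamma:=1-\frac{(1-s)p}q .
\]
Because $1-\gamma\le1-s$, Lemma~\ref{lem:diff} turns this into
\[
 \|\tau_h^3u\|^q_{L^q(B_{1/3})}\le C|h|^{q-(1-s)p+\vartheta\al}.
\]
As $\vartheta\uparrow1$ and $\al\uparrow1+p$, the exponent tends to $q+1+sp$, which
exceeds $q(1+\theta)$. Lemma~\ref{lem:Nik} gives the assertion. A choice of
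$\vartheta$ and $\al$ that works for one value of $s$ works for all larger values,
so the constant is stable.
\end{proof}

Taking $\theta=1$, we obtain Theorem~\ref{thm:W2q} for $sp>1$, including the
stability of the constant. Exponents $q<2$ are covered by H\"older's inequality.

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:sys}}]
If $p>2$, then \eqref{E2} and $|\Delta_hu(x)-\Delta_hu(y)|\le2\mathcal U$ give
$[\Delta_hu]^p_{W^{s,p}(B_{1/2})}\le C|h|^\al$. If $p<2$, H\"older's inequality and
$\iint\mathcal U^pK\le C$ give $[\Delta_hu]^p_{W^{s,p}(B_{1/2})}\le C|h|^{\al p/2}$.
The first assertion follows from Lemmas~\ref{lem:diff} and~\ref{lem:Nik}.

Now let $N=2$ and $\delta:=\al_p-2-(1-s)p>0$. For $p>2$ we have
$s+\frac{\al_p}p-\frac2p>1$, and Sobolev's embedding applies. For $p<2$, suppose
that $u\in C^{0,\beta}_\loc$ for some $\beta\in[0,1]$, where $\beta=0$ means local
boundedness. Then \eqref{E2} bounds $[\Delta_hu]^2_{W^{\gamma,2}(B_{1/2})}$ by
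$C|h|^\al$, with $2\gamma=sp+\beta(2-p)$. Thus $u\in W^{\theta,2}_\loc$ for
$\theta<\gamma+\frac{\al_p}2$. By Sobolev's embedding, $u$ has every H\"older order
below $\gamma+\frac{\al_p}2-1$, and this number is at least $\beta+\frac\delta2$.
After finitely many steps the order exceeds $1$.
\end{proof}

\section{$W^{2,q}$-estimates}\label{sec:W2q}
In this section $k=1$, $p\in(1,2)$ and $sp>p-1$, so that
$\sigma:=2-(1-s)p\in(1,2)$. Constants may depend on $s$. We denote by $\HH(M)$ the
class of $(s,p)$-harmonic functions in $B_1$ with
\[
 \|u\|_{L^\infty(B_1)}\le M,\qquad
 \int_{\R^N}\frac{|u(y)|^{p-1}}{(1+|y|)^{N+sp+1}}\dd y\le M^{p-1}.
\]
The exponent $sp+1$ in this tail is borrowed from \cite{GJS}. Fix a radial
$\zeta\in C_c^\infty(B_d,[0,1])$ with $\zeta=1$ on $B_{d/2}$, and let
\begin{equation}\label{F}
 F(x,a):=\int_{\R^N}J(u(y)-a)\,[(1-\zeta)K](y-x)\dd y .
\end{equation}
Let $u\in\HH(M)$, $x,\bar x\in B_{1/2}$ and $|a|,|\bar a|\le M$. Differentiating the
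kernel, and using the H\"older continuity of $J$, we get
\begin{equation}\label{Fest}
 |F(x,a)-F(\bar x,a)|\le C|x-\bar x|,\qquad|F(x,a)-F(x,\bar a)|\le C .
\end{equation}

\subsection{Almost affine solutions}
The first lemma uses the Ishii--Lions method. This method was introduced for
\eqref{PDE} in \cite{BT}, and applied to $u-\xi\cdot x$ for $p\ge2$ in \cite{GJS}.

\begin{lemma}\label{lem:IL}
Let $u\in\HH(M)$.
\begin{enumerate}
\item[(a)] $|\nabla u|\le C(N,p,s)M$ in $B_{1/2}$.
\item[(b)] For $\eta\in(0,\frac14]$ there is $\eps=\eps(N,p,s,M,\eta)>0$ with the
following property. If $|\xi|=1$ and $|u-\xi\cdot x|\le\eps$ in $B_{1/2}$, then
$|\nabla u-\xi|\le\eta$ in $B_{1/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1.} We prove (b), also for $\xi=0$, under the extra assumption that
$|\nabla u|\le M$ in $B_{1/2}$. Put
\[
 \kappa:=\tfrac14\min\{p-1,\sigma-1\},\qquad\theta:=\tfrac{\kappa(2-\sigma)}{4N},\qquad
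 \phi(z):=\xi\cdot z+\eta\big(|z|-\tfrac14|z|^{1+\theta}\big).
\]
It suffices to show, for each $x_o\in B_{1/4}$, that
$u(x)-u(y)-\phi(x-y)-|x-x_o|^2\le0$ for $x,y\in\overline B_{1/2}$; one then takes
$x=x_o$. Suppose this function has a positive maximum at $(x,y)$, and let $z:=x-y$
and $r:=|z|>0$. Then
\[
 \tfrac12\eta r+|x-x_o|^2\le\min\{2\eps,(M+1)r\}.
\]
If $\eps$ is small, then $r$ is as small as we wish and $x,y\in B_{1/3}$. The vectors
$b:=\nabla\phi(z)$ and $a:=b+2(x-x_o)$ then have length between $\frac\eta4$ and $2$.

Let $R(h):=\tau_h\phi(z)-b\cdot h$. By maximality, for $|h|\le d$,
\begin{gather*}
 \tau_hu(x)\le a\cdot h+R(h)+|h|^2,\qquad\tau_hu(y)\ge b\cdot h-R(-h),\\
 \tau_hu(x)-\tau_hu(y)\le C\sqrt r\,|h|+|h|^2 .
\end{gather*}
On $B_{r/2}$ we have $|R(h)|\le C|h|^2/r$. Let $\mathcal C$ be the set of
$h\in B_{r/2}$ whose component orthogonal to $z$ has length at most $r^\theta|h|$.
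For $h\in\mathcal C$ and $|t|\le1$, the component of $h$ orthogonal to $z+th$ has
length at most $2r^\theta|h|$. Therefore
\[
 R(\pm h)+|h|^2\le\big(-cr^{\theta-1}+Cr^{2\theta-1}+1\big)|h|^2
 \le-cr^{\theta-1}|h|^2\quad\text{on }\mathcal C .
\]
Let $\varrho:=r^{1+\kappa/2}$ and $E:=\mathcal C\cup B_\varrho$, a symmetric set. We
apply (R3) at $x$ and at $y$, subtract, and use \eqref{Fest}. This gives
\begin{align*}
 -C&\le\int_E\Big(\big[J(a\cdot h+R(h)+|h|^2)-J(a\cdot h)\big]
 -\big[J(b\cdot h-R(-h))-J(b\cdot h)\big]\Big)K\dd h\\
 &\quad+\int_{B_d\setminus E}\big[J(\tau_hu(x))-J(\tau_hu(y))\big]\zeta K\dd h .
\end{align*}
We estimate the factors in front of the kernels by means of \eqref{V}.
\begin{itemize}
\item On $\mathcal C$ the factor is at most $-cr^{\theta-1}|h|^p$. This contributes at
most $-cr^{1-\sigma+N\theta}$.
\item On $B_\varrho$ it is at most $C(|a\cdot h|^{p-2}+|b\cdot h|^{p-2})|h|^2/r$. This
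contributes at most $C\varrho^{2-\sigma}/r=Cr^{1-\sigma+2N\theta}$.
\item On $B_d\setminus E$ we have $\sqrt r\le|h|^{1/4}$, so the factor is at most
$C|h|^{p-1+\kappa}$. This contributes at most
$C\varrho^{1-\sigma+\kappa}\le Cr^{1-\sigma+2N\theta}$.
\end{itemize}
Since $1-\sigma+2N\theta<0$, we arrive at $c\le Cr^{N\theta}$. This is false for small $r$.

\emph{Step 2.} To prove (a), let $M=1$. By (R2) the number
$S:=\operatorname{ess\,sup}_{B_{3/4}}(\frac34-|x|)|\nabla u|$ is finite. For
$x_o\in B_{3/4}$ let $\varrho:=\frac34-|x_o|$ and $\tilde u:=u(x_o+\varrho\,\cdot)/S$.
Then $\tilde u\in\HH(C/S)$ and $|\nabla\tilde u|\le2$ in $B_{1/2}$. If $S$ exceeds a
constant $C(N,p,s)$, Step 1 with $\xi=0$ gives $|\nabla\tilde u|\le\frac14$ in
$B_{1/4}$. As $x_o$ is arbitrary, this means $S\le\frac5{16}S$, which is absurd.
Hence (a) holds, and Step 1 with $CM$ in place of $M$ gives (b).
\end{proof}

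\begin{proposition}\label{prop:flat}
Let $q\in(1,\infty)$ with $q(1-sp)<1$, and let $M\ge1$. There are $\eps\in(0,1)$ and
$C$, depending on $N,p,s,q,M$, with the following property. If $u\in\HH(M)$,
$u(0)=0$, $|\xi|=1$ and $|u-\xi\cdot x|\le\eps$ in $B_{1/2}$, then
$\|\nabla^2u\|_{L^q(B_{1/8})}\le C$.
\end{proposition}
\begin{proof}
After a rotation, $\xi=e_N$. By Lemma~\ref{lem:IL} we may assume
$|\nabla u-e_N|\le\eta$ in $B_{1/4}$, with $\eta\le\frac1{100}$ to be fixed in Step 4.
The map $x\mapsto(x_1,\dots,x_{N-1},u(x))$ is bi-Lipschitz on $B_{1/4}$. On $B_{1/5}$
its inverse has the form
\[
 X(z)=z+w(z)e_N,\qquad w(0)=0,\quad|\nabla w|\le2\eta .
\]
Since $\nabla u\circ X$ is a smooth function of $\nabla w$, it suffices to bound $w$
in $W^{2,q}(B_{1/7})$.

\emph{Step 1: The equation for $w$.} Put
\[
 \mathrm d\mu:=J'(h_N)K(h)\dd h,\qquad
 A(h,a):=\frac1{K(h)}\int_0^a(\zeta K)(h+be_N)\dd b,
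\]
and $G(z):=F(X(z),z_N)$. We claim that, for all $\psi\in C_c^\infty(B_{1/6})$,
\begin{equation}\label{hodo}
 \int_{\R^N}\int_{B_{2d}}A(h,\tau_hw)\,\tau_h\psi\dd\mu(h)\dd z=-2\int G\psi\dd z .
\end{equation}
For small $|\lambda|$ let $w_\lambda:=w+\lambda\psi$ and
$X_\lambda(z):=z+w_\lambda(z)e_N$. Define $u_\lambda$ by
$u_\lambda(X_\lambda(z))=z_N$ on $X(B_{1/5})$, and by $u_\lambda=u$ elsewhere. By
convexity and the equation,
\[
 E(\lambda):=\frac1{2p}\iint\big(|u_\lambda(x)-u_\lambda(y)|^p-|u(x)-u(y)|^p\big)K\dd x\dd y\ge0 .
\]
Let $E_n$ be the same integral with the kernel $K_n:=(1-\zeta(n\,\cdot))K$. At
$X_\lambda(z)$ we have $\partial_\lambda u_\lambda=-\psi(z)\partial_Nu_\lambda$, and
the Jacobian of $X_\lambda$ is $1/\partial_Nu_\lambda$. Hence
\[
 E_n'(\lambda)=\int\psi(z)\int J(u_\lambda(y)-z_N)K_n(y-X_\lambda(z))\dd y\dd z .
\]
We split $K_n=(1-\zeta)K+k_n$, where $k_n$ is smooth, even and compactly supported.
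In the part with $k_n$ we substitute $y=X_\lambda(z+h)$ and subtract
$\int J(h_N)k_n(h)\dd h=0$. The inner integral becomes
\[
 \int J(h_N)\,\partial_{h_N}\bigg[\int_0^{\tau_hw_\lambda(z)}k_n(h+be_N)\dd b\bigg]\dd h
 =-\int_{B_{2d}}A_n(h,\tau_hw_\lambda)\dd\mu .
\]
Here $A_n$ is defined like $A$, with $k_n$ in place of $\zeta K$. As
$A_n(-h,-a)=-A_n(h,a)$, this part of $E_n'(\lambda)$ equals
$\frac12\iint A_n(h,\tau_hw_\lambda)\tau_h\psi\dd\mu\dd z$. Its integrand is bounded by
$C|h|^2$, which is $\mu$-integrable on $B_{2d}$. Letting $n\to\infty$, we see that $E$
is $C^1$, and the identity $E'(0)=0$ is \eqref{hodo}.

The assumptions on $s$ and $q$ allow us to fix $\nu$ with
\[
 \max\{p-1,2-\sigma\}<\nu<\min\{1,p-1+\tfrac1q\}.
\]
By \eqref{V} we have $|J(a+b)-J(a)|\le C|b|^\nu|a|^{p-1-\nu}$, and
$|a|^{p-1-\nu}\in L^q_\loc(\R)$. Minkowski's inequality in \eqref{F}, together with
\eqref{Fest}, therefore gives
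\begin{equation}\label{Gest}
 \|\tau_tG\|_{L^q(B_{1/6})}\le C|t|^\nu\qquad\text{for }t\in\R^N,\ |t|\le d .
\end{equation}

\emph{Step 2: A linear estimate.} Let $\theta:=\frac\sigma2$. For a function $R(z,h)$
put
\[
 \langle R\rangle:=\sup_{0<|h|\le2d}|h|^{-\theta}\|R(\cdot,h)\|_{L^q(\R^N)} .
\]
We claim that, for compactly supported Lipschitz $f$ and $\Lambda\ge1$,
\begin{equation}\label{linear}
 \langle\tau_hf\rangle\le C\Lambda\|f\|_q
 +C\sup_\psi\iint\zeta(h)\,\tau_hf\,\tau_h\psi\dd\mu\dd z .
\end{equation}
The supremum is taken over all smooth $\psi$ with
\begin{equation}\label{psi}
 \Lambda\|\psi\|_{q'}+\sup_h|h|^{-\theta}\|\tau_h\psi\|_{q'}
 +\int|h|^\theta\|\tau_h\psi\|_{q'}\dd\mu\le1 .
\end{equation}
Indeed, with the Littlewood--Paley projections $P_j$ we have
$\langle\tau_hf\rangle\le C\sup_{j\in\mathbb Z}2^{j\theta}\|P_jf\|_q$. Only the indices
with $2^{j\theta}\ge\Lambda$ need attention. The symbol
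$m(\xi):=\int_{\R^N}|e^{i\xi\cdot h}-1|^2\dd\mu$ is even, $\sigma$-homogeneous and
positive for $\xi\neq0$. It is the sum of a smooth function and the Fourier transform
of a finite measure. By Wiener's lemma and scaling, $m(D)^{-1}P_j$ has norm at most
$C2^{-j\sigma}$ on $L^{q'}$.

For $\|g\|_{q'}\le1$, the function $\psi:=2^{j\theta}m(D)^{-1}P_jg$ thus satisfies
\[
 \|\psi\|_{q'}\le C2^{-j\theta},\qquad
 \|\tau_h\psi\|_{q'}\le C2^{-j\theta}\min\{1,2^j|h|\}.
\]
So $\psi/C$ satisfies \eqref{psi}. Finally,
$\iint\tau_hf\,\tau_h\psi\dd\mu\dd z=2^{j\theta}\int gP_jf$, and inserting the factor
$\zeta$ costs at most $C\|f\|_q$. This proves \eqref{linear}.

\emph{Step 3: The nonlinearity is a small perturbation.} Fix $|t|\le d$, and let
\[
 v:=\Delta_tw,\qquad g:=\tau_hw,\qquad B:=\Delta_t[A(h,g)].
\]
For $|a|\le2\eta|h|$ we have $|\partial_aA-\zeta(h)|\le C\eta$ and
$|\partial_a^2A|\le C/|h|$. Hence
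\[
 |B-\zeta\tau_hv|\le C\eta|\tau_hv|+C|h|^{-1}\big(|\tau_tg|^2+|\tau_{-t}g|^2\big).
\]
Let $\chi\in C_c^\infty(B_{1/6},[0,1])$ with $|\nabla\chi|\le1/d$. Put $f:=\chi\tau_tg$
and $f_*:=|f|+|f(\cdot-t)|$. Summation by parts gives
\begin{align*}
 \int|f|^{2q}&=\int g\,\tau_{-t}\big(\chi V_{2q-1}(f)\big)\\
 &\le C\|g\|_\infty\int f_*^{2q-2}\big(\chi^2|\Delta_tg|+|t|f_*+|t|^2\|g\|_\infty\big).
\end{align*}
By the inequalities of H\"older and Young, we get the discrete Gagliardo--Nirenberg
inequality
\[
 \|f\|_{2q}^2\le C\|g\|_\infty\big(\|\chi^2\Delta_tg\|_q+|t|^2\|g\|_\infty\big).
\]
The same holds with $-t$ in place of $t$. Since $\|g\|_\infty\le2\eta|h|$ and
$\Delta_tg=\tau_hv$, we obtain
\begin{equation}\label{small}
 \langle\chi^2(B-\zeta\tau_hv)\rangle\le C\eta\langle\chi^2\tau_hv\rangle+C|t|^2 .
\end{equation}

\emph{Step 4: Iteration.} For $\frac17\le\varrho\le\frac16$ let
$Y(\varrho):=\langle\mathbf 1_{B_\varrho}\tau_hv\rangle$. A first application of
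\eqref{small} shows that
$\langle\mathbf 1_{B_{\varrho-5d}}B\rangle\le C(Y(\varrho)+|t|^2)$. Now take $\chi$
supported in $B_{\varrho-10d}$ with $\chi=1$ on $B_{\varrho-20d}$, and let $\psi$
satisfy \eqref{psi}. We have the pointwise identity
\begin{align*}
 \zeta\,\tau_h(\chi^2v)\,\tau_h\psi&=B\,\tau_h(\chi^2\psi)-B\,\psi(\cdot+h)\,\tau_h(\chi^2)\\
 &\quad+\chi^2(\zeta\tau_hv-B)\,\tau_h\psi+\zeta\,v(\cdot+h)\,\tau_h(\chi^2)\,\tau_h\psi,
\end{align*}
which we integrate with respect to $\mathrm d\mu\dd z$. By \eqref{hodo}, tested with
$\Delta_t(\chi^2\psi)$, and by \eqref{Gest}, the first term gives
\[
 2\int\tau_tG\,\tau_t(\chi^2\psi)\dd z\le C|t|^{\nu+\theta}.
\]
The second gives at most $C\Lambda^{-1}(Y(\varrho)+|t|^2)$. The third is controlled by
\eqref{small}, and the fourth by $C\|v\|_{L^q(B_{\varrho-5d})}$. The last quantity also
bounds the difference between $\langle\chi^2\tau_hv\rangle$ and
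$\langle\tau_h(\chi^2v)\rangle$.

We apply \eqref{linear} to $\chi^2v$, and choose $\eta=\eta(N,p,s,q)$ so small that the
first term on the right of \eqref{small} is absorbed. The outcome is
\begin{equation}\label{iter}
 Y(\varrho-20d)\le C\big(\Lambda^{-1}Y(\varrho)+\Lambda\|v\|_{L^q(B_{\varrho-5d})}
 +|t|^{\nu+\theta}\big).
\end{equation}

Let $\varrho_n:=\frac16-20nd$ and $\gamma_n:=\min\{\frac n4,\nu+\theta\}$. We show by
induction that $Y(\varrho_n)\le C|t|^{\gamma_n}$ for all $|t|\le d$ and $0\le n\le6$.
For $n=0$ this holds because $w$ is Lipschitz. If it holds for $n$, then the choice
$h=t$ gives
\[
 \|\tau_t^3w\|_{L^q(B_{\varrho_n-d})}\le C|t|^{\gamma_n+\theta}.
\]
For $n\le5$, Lemma~\ref{lem:Nik} and $\theta>\frac12$ imply
$\|v\|_{L^q(B_{\varrho_n-5d})}\le C|t|^{\gamma_n+1/2}$. Then \eqref{iter} with
$\Lambda=|t|^{-1/4}$ gives the bound for $n+1$. Finally,
$\gamma_6+\theta=\min\{\frac{3+\sigma}2,\nu+\sigma\}>2$, so Lemma~\ref{lem:Nik} bounds
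$w$ in $W^{2,q}(B_{1/7})$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:sharp}(i)}]
By (R2), the functions $(u(x_o+r\,\cdot)-u(x_o))/(r|\nabla u(x_o)|)$ belong to a fixed
class $\HH(M)$ for all small $r$. As $r\downarrow0$ they converge uniformly on $B_1$ to
a linear function of slope one. Proposition~\ref{prop:flat} applies.
\end{proof}

\subsection{Summation over cubes}
\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:W2q}}]
Stability was shown in Section~\ref{sec:frac}. We may assume $R=1$, $\KK(1)\le1$ and
$p\le q<1+sp$. Then $q(1-sp)<1$, and we can fix $\al\in(2,1+p)$ with $q<\al-(1-s)p$. By
Lemma~\ref{lem:IL}(a) we have $|\nabla u|\le C_o$ in $B_{1/2}$, for some $C_o\ge1$.

\emph{Step 1: Classification of cubes.} Cover $B_{1/4}$ by those cubes of a grid with
diameter $d/16$ that meet it, and subdivide them dyadically. To a cube $Q$ of
generation $j\ge0$ with center $x_Q$ we attach
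\[
 r_Q:=r_j:=2^{-j}d,\qquad B_Q:=B_{r_Q}(x_Q),\qquad
 \lambda_Q:=r_Q^{-1}\osc_{B_Q}u\le2C_o .
\]
Let $\delta:=\frac1{p-1}>1$. We put $\Lambda_Q:=2C_o$ if $j=0$. For $j\ge1$ we put
$\Lambda_Q:=\max\{\lambda_Q,2^{-\delta}\Lambda_{\widehat Q}\}$, where $\widehat Q$ is
the parent of $Q$. Finally, let
\[
 u_Q:=\frac{u(x_Q+r_Q\,\cdot)-u(x_Q)}{r_Q\Lambda_Q}.
\]
Then $|u_Q|\le1$ on $B_1$. Comparison with the $i$-th ancestor gives
$|u_Q|^{p-1}\le2^{ip}$ on $B_{2^{i-1}}$ for $1\le i\le j$. The complement of
$B_{2^{j-1}}$ contributes at most $Cr_Q^{sp+1}(r_Q\Lambda_Q)^{1-p}\le Cr_Q^{sp+1-p}$ to
the integral in the definition of $\HH$. Since $p<sp+1$, all functions $u_Q$ lie in one
class $\HH(M)$. Moreover,
\begin{equation}\label{LipQ}
 |\nabla u_Q|\le C\quad\text{in }B_3 .
\end{equation}
This is clear for $j<3$. For $j\ge3$ it follows from Lemma~\ref{lem:IL}(a), applied to
the third ancestor.

Let $\eps$ be given by Proposition~\ref{prop:flat} for $4M$. A cube with
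$\Lambda_Q=\lambda_Q$ is called \emph{flat} if $|u_Q-\xi\cdot x|\le\frac\eps4$ in $B_1$
for some $\xi$, and \emph{bad} otherwise. A cube is \emph{active} if neither it nor any
of its ancestors is flat. For a flat cube we have $\osc_{B_1}u_Q=1$, and therefore
$\frac14\le|\xi|\le1$. Proposition~\ref{prop:flat}, applied to $u_Q/|\xi|$, gives
\begin{equation}\label{flatQ}
 \int_{B_{r_Q/8}(x_Q)}|\nabla^2u|^q\dd x\le Ca_Q,\qquad
 \text{where }a_Q:=|Q|\Big(\frac{\Lambda_Q}{r_Q}\Big)^q .
\end{equation}

\emph{Step 2: Counting.} Every bad cube satisfies
\[
 \int_{B_1}\iint_{B_1\times B_1}|\tau_hu_Q(x)-\tau_hu_Q(y)|^\al\dd x\dd y\dd h\ge c .
\]
Otherwise \eqref{LipQ} and the Arzel\`a--Ascoli theorem would produce a limit $v$ with
$v(0)=0$ such that each $\tau_hv$ is constant on $B_1$. Such a $v$ is linear on $B_1$,
which contradicts the definition of bad cubes. Since $p<\al$, it follows from
\eqref{LipQ} and scaling that
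\[
 c\,(r_Q\lambda_Q)^pr_Q^{N-sp}\le r_Q^{-N}\int_{|h|<r_Q}\iint_{B_Q\times B_Q}
 \DD(U_{-h},U,U_h)K\dd x\dd y\dd h .
\]
The balls $B_Q$ of one generation have bounded overlap. By
Proposition~\ref{prop:energy}, the sum of $|Q|\lambda_Q^p$ over the bad cubes of
generation $j$ is at most $Cr_j^{\al-(1-s)p}$. As $\lambda_Q\le2C_o$ and
$p\le q<\al-(1-s)p$, we conclude that $\sum_{Q\text{ bad}}a_Q\le C$.

Given an active cube $Q$, let $Q'\supset Q$ be the smallest cube that is bad or of
generation zero. If $Q'$ lies $n$ generations above $Q$, then
$\Lambda_Q/r_Q=2^{-(\delta-1)n}\Lambda_{Q'}/r_{Q'}$. Since $\delta>1$, we obtain
\begin{equation}\label{active}
 \sum_{Q\text{ active}}a_Q\le C .
\end{equation}

\emph{Step 3: Conclusion.} Let $\frac1{32}r_j<|h|\le\frac1{16}r_j$. The ball $B_{1/4}$
is covered by the active cubes of generation $j$ and the maximal flat cubes of
generation at most $j$. On each of these cubes
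\[
 \int_Q|\tau_h\nabla u|^q\dd x\le C|h|^qa_Q,
\]
by \eqref{LipQ} in the first case and by \eqref{flatQ} in the second. A maximal flat
cube of positive generation has an active parent, and $a_Q\le Ca_{\widehat Q}$. Hence
\eqref{active} gives $\|\tau_h\nabla u\|_{L^q(B_{1/4})}\le C|h|$ for all small $h$. As
$q>1$, the theorem follows.
\end{proof}

\section{A counterexample}\label{sec:ex}
The singularity is produced by a distant region on which the solution is constant.

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:sharp}(ii)}]
We work in one variable. Integrating out $x_2,\dots,x_N$ shows that a bounded solution
on an interval is also $(s,p)$-harmonic on the corresponding slab in $\R^N$.

\emph{Step 1: Construction.} Let $I=(-1,1)$ and $b(y):=\max\{-1,\min\{y,1\}\}$. Let
$v\in W^{s,p}(-2,2)$ be the unique solution of the Dirichlet problem in $I$ with
exterior values $b$; see \cite[Proposition 2.12]{BLS}. It is odd, and $|v|\le1$ by
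comparison. Theorem~\ref{thm:frac} with $q=2$ and some $\theta>\frac12$, followed by the
one-dimensional Sobolev embedding, shows that $v\in C^{1,\gamma}_\loc(I)$ for some
$\gamma>0$.

The function $v$ is not constant in $I$. Otherwise it would vanish there, while
$\int_1^\infty[K(y-x)-K(y+x)]\dd y>0$ for $0<x<1$. Choose $x_o\in I$ with $v'(x_o)\ne0$.

For $R>2$, let $v_R$ be the solution with exterior values $b(y)$ for $|y|\le R$ and
$v(x_o)$ for $|y|>R$. Again $|v_R|\le1$. We test both equations with
$(v_R-v)\mathbf 1_I$ and use \eqref{convex}. This gives
\[
 \int_{-2}^2\int_{-2}^2\big|V_{\frac p2}(v_R(x)-v_R(y))-V_{\frac p2}(v(x)-v(y))\big|^2
 K\dd x\dd y\le CR^{-sp}.
\]
So the functions $v_R$ are bounded in $W^{s,p}(-2,2)$ and converge to $v$ in $L^p(I)$.
By the estimate in Theorem~\ref{thm:frac} they converge in $C^1_\loc(I)$. For large $R$,
the function $v_R$ therefore takes the value $v(x_o)$ at a point where $v_R'\ne0$.

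After affine changes of the dependent and the independent variable, we obtain a bounded
function $u$ that is $(s,p)$-harmonic and $C^1$ in $I$ and satisfies
\[
 u(0)=0,\qquad\tfrac12\le u'\le2\ \text{ in }I,\qquad u(y)=0\ \text{ for large }|y| .
\]

\emph{Step 2: Lack of regularity.} Suppose that $u'\in W^{sp+\frac1q,q}$ near $0$. After
a further rescaling, this holds on $I$. In one dimension this space embeds into
$C^{0,sp}$, and smooth functions are dense in it. So $u'$ has a modulus of continuity
$\omega(r)=o(r^{sp})$. Put $m(x,h):=\tau_hu(x)/h$ and
\[
 \mathbf A(x):=\int_0^d\big[J(m(x,h))-J(m(x,-h))\big]\zeta(h)\,h^{p-2-sp}\dd h .
\]
The bracket is at most $C\omega(h)$ in absolute value, and its $x$-derivative is at most
$C\omega(h)/h$. Hence the integral converges absolutely. As $x\downarrow0$,
\[
 |\mathbf A(x)-\mathbf A(0)|\le C\int_0^d\min\Big\{1,\frac xh\Big\}\omega(h)\,h^{p-2-sp}\dd h
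 =o(x^{p-1}).
\]
With $F$ as in \eqref{F}, the equation reads $\mathbf A(x)+F(x,u(x))=0$ near $0$. It
holds pointwise, since both terms are continuous.

For small $x>0$ the difference $J(u(y)-u(x))-J(u(y))$ is non-positive, and it equals
$-u(x)^{p-1}$ for large $|y|$. Thus
\[
 F(x,u(x))-F(0,0)\le-cx^{p-1}+F(x,0)-F(0,0)\le-cx^{p-1}+Cx .
\]
As $p<2$, this contradicts the estimate for $\mathbf A$. The last assertions of the
theorem follow by taking $q=\frac1{1-sp}$.
\end{proof}

\section{The local case}\label{sec:local}
\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:local}}]
We may assume $B_1\Subset\Omega$. Constants may now depend on $u$ and $f$. Let $\omega$
range over the unit sphere of $\R^{k\times N}$, and put $g(x,\omega):=Du(x)\cdot\omega$.
By \eqref{average}, after normalizing the measure $\mathrm d\omega$, the system reads
\begin{equation}\label{zonal}
 \iint J(g)\,D\varphi\cdot\omega\dd\omega\dd x=\int f\cdot\varphi\dd x .
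\end{equation}
Norms of functions of $(x,\omega)$ refer to the measure $\mathrm dx\dd\omega$.

\emph{Step 1: The classical estimate.} Let $\eta\in C_c^\infty(\Omega)$ be a cut-off
function, and put
\[
 Y:=\|\eta\,\tau_hV_{p/2}(g)\|_2,\qquad\Xi:=(\tau_hu\otimes\nabla\eta^2)\cdot\omega .
\]
Testing \eqref{zonal} with $\tau_{-h}(\eta^2\tau_hu)$ gives
$cY^2\le|\iint\tau_hJ(g)\,\Xi|+C|h|^2$. For $p>2$ the integral is at most $C|h|Y$, by
\eqref{V} and H\"older's inequality. For $p<2$ we move $\tau_h$ onto $\Xi$, as in
\cite{AF}, and bound the integral by $C|h|\,\|D\Xi\|_p\le C|h|(Y+|h|)$. In both cases
$Y\le C|h|$. By \eqref{V} we have, locally in $\Omega$,
\begin{align*}
 \|\tau_hJ(g)\|_{p'}&\le C|h|,&\|\tau_hDu\|_p&\le C|h|^{2/p}&&\text{if }p>2,\\
 \|\tau_hJ(g)\|_{p'}&\le C|h|^{2/p'},&\|\tau_hDu\|_p&\le C|h|&&\text{if }p<2 .
\end{align*}
Let $a$ be $J(g)$ or a component of $f$, and let $b$ be a component of $u$, each
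multiplied by a smooth function with compact support in $B_1$ with respect to $x$. Then
\begin{equation}\label{ab}
 \|\tau_{-h}a\|_{p'}\|\tau_h^2b\|_p\le C|h|^\beta,\qquad
 \beta:=2+\frac2{\max\{p,p'\}}\in(\al_p,3).
\end{equation}

\emph{Step 2: The estimate of order $\al$.} Fix $i\in\{1,\dots,N\}$. We extend functions
supported in $B_1$ periodically in $x_i$, and let $S_\eps$ act in this variable. By
\eqref{ab}, the function $\Gamma(t):=\iint a(x,\omega)\,b(x+te_i)\dd\omega\dd x$ satisfies
$|\tau_\lambda^3\Gamma|\le C|\lambda|^\beta$. Thus $\Gamma\in C^{2,\beta-2}(\T)$, and
$L\Gamma$ is bounded by \eqref{L1}. Consequently
\begin{equation}\label{error}
 \Big|\iint a\,(b-S_\eps b)\dd\omega\dd x\Big|=|\Gamma(0)-S_\eps\Gamma(0)|\le C\eps .
\end{equation}

Choose $\eta\ge0$ with $\eta,\eta^{p-1}\in C_c^\infty(B_1)$ and $\eta=1$ on $B_{1/2}$. We
test \eqref{zonal} with $\varphi=\eta^{p-1}(\eta u-S_\eps(\eta u))$. The right-hand side
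is of the form \eqref{error}, and so is every term in which a cut-off function is
differentiated. Therefore
\[
 \iint J(\eta g)\big(\eta g-S_\eps(\eta g)\big)\dd\omega\dd x\le C\eps .
\]
By convexity, the integral of $\QQ_\eps(\eta g)$, formed with $\rho=1$, over $\omega$ and
the remaining coordinates is at most $C$. By Lemma~\ref{lem:weight}(a) and Fatou's lemma,
the same is true for $\NN(\eta g)$. Summing over $i$, we get
\[
 \int\Big(\|V_{\frac p2}(g(\cdot,\omega))\|^2_{W^{\frac\al2,2}(B_{1/2})}
 +\|V_{\frac p\al}(g(\cdot,\omega))\|^\al_{W^{1,\al}(B_{1/2})}\Big)\dd\omega<\infty .
\]
In view of \eqref{average}, this proves \eqref{local}.

\emph{Step 3: Consequences.} For $p>2$, Lemma~\ref{lem:alg} and \eqref{local} give
$\|\Delta_hDu\|_p^p\le C|h|^\al$ locally. Lemma~\ref{lem:Nik} then shows that
$u\in W^{\theta,p}_\loc$ for all $\theta<1+\frac{\al_p}p=p'+\frac1p$. For $p<2$ and $f=0$,
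the gradient is locally bounded \cite{AF}. It is a locally Lipschitz function of
$V_{p/\al}(Du)$, so $Du\in W^{1,\al}_\loc$ for all $\al<1+p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E.~Acerbi, N.~Fusco, Regularity for minimizers of nonquadratic functionals:
the case $1<p<2$. \emph{J. Math. Anal. Appl.} 140 (1989).
\bibitem{ATU} D.~Ara\'ujo, E.~Teixeira, J.\,M.~Urbano, A proof of the $C^{p'}$-regularity
conjecture in the plane. \emph{Adv. Math.} 316 (2017).
\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, R.~Danchin, \emph{Fourier Analysis and Nonlinear
Partial Differential Equations}. Springer, 2011.
\bibitem{BS} A.~Biswas, A.~Sen, Improved H\"older regularity of fractional $(p,q)$-Poisson
equation with regular data. Preprint, 2025.
\bibitem{BT} A.~Biswas, E.~Topp, Lipschitz regularity of fractional $p$-Laplacian.
\emph{Ann. PDE} 11 (2025).
\bibitem{BDLMS} V.~B\"ogelein, F.~Duzaar, N.~Liao, G.~Molica Bisci, R.~Servadei, Gradient
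regularity for $(s,p)$-harmonic functions. arXiv:2409.02012.
\bibitem{BDLMS2} V.~B\"ogelein, F.~Duzaar, N.~Liao, G.~Molica Bisci, R.~Servadei,
Regularity for the fractional $p$-Laplace equation. \emph{J. Funct. Anal.} 289 (2025).
\bibitem{BDLM} V.~B\"ogelein, F.~Duzaar, N.~Liao, K.~Moring, Sharp gradient integrability
for $(s,p)$-Poisson type equations. arXiv:2602.08944.
\bibitem{BL} L.~Brasco, E.~Lindgren, Higher Sobolev regularity for the fractional
$p$-Laplace equation in the superquadratic case. \emph{Adv. Math.} 304 (2017).
\bibitem{BLS} L.~Brasco, E.~Lindgren, A.~Schikorra, Higher H\"older regularity for the
fractional $p$-Laplacian in the superquadratic case. \emph{Adv. Math.} 338 (2018).
\bibitem{BrS} L.~Brasco, F.~Santambrogio, A sharp estimate \`a la Calder\'on--Zygmund for
the $p$-Laplacian. \emph{Commun. Contemp. Math.} 20 (2018).
\bibitem{CM} A.~Cianchi, V.~Maz'ya, Second-order two-sided estimates in nonlinear elliptic
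problems. \emph{Arch. Ration. Mech. Anal.} 229 (2018).
\bibitem{DKP} A.~Di Castro, T.~Kuusi, G.~Palatucci, Local behavior of fractional
$p$-minimizers. \emph{Ann. Inst. H. Poincar\'e C} 33 (2016).
\bibitem{DKLN} L.~Diening, K.~Kim, H.-S.~Lee, S.~Nowak, Higher differentiability for the
fractional $p$-Laplacian. \emph{Math. Ann.} 391 (2025).
\bibitem{DPZZ} H.~Dong, F.~Peng, Y.\,R.-Y.~Zhang, Y.~Zhou, Hessian estimates for equations
involving $p$-Laplacian via a fundamental inequality. \emph{Adv. Math.} 370 (2020).
\bibitem{GL} P.~Garain, E.~Lindgren, Higher H\"older regularity for the fractional
$p$-Laplace equation in the subquadratic case. \emph{Math. Ann.} 390 (2024).
\bibitem{GJ} D.~Giovagnoli, D.~Jesus, H\"older gradient estimates for $(s,p)$-Poisson
equations with measurable and H\"older data. arXiv:2610.12012.
\bibitem{GJS} D.~Giovagnoli, D.~Jesus, L.~Silvestre, $C^{1+\alpha}$ regularity for
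fractional $p$-harmonic functions. arXiv:2509.26565.
\bibitem{IM} T.~Iwaniec, J.~Manfredi, Regularity of $p$-harmonic functions on the plane.
\emph{Rev. Mat. Iberoam.} 5 (1989).
\bibitem{Kim} S.~Kim, An effective improvement of weighted second-order regularity for
scalar $p$-Laplace equations. arXiv:2611.38914.
\bibitem{KN} D.~Kinderlehrer, L.~Nirenberg, Regularity in free boundary problems.
\emph{Ann. Scuola Norm. Sup. Pisa} 4 (1977).
\bibitem{KKL} J.~Korvenp\"a\"a, T.~Kuusi, E.~Lindgren, Equivalence of solutions to
fractional $p$-Laplace type equations. \emph{J. Math. Pures Appl.} 132 (2019).
\bibitem{LM} M.~Langer, V.~Maz'ya, On $L^p$-contractivity of semigroups generated by linear
partial differential operators. \emph{J. Funct. Anal.} 164 (1999).
\bibitem{LS} D.~Li, Y.~Sire, Remarks on the Bernstein inequality for higher order operators
and related results. arXiv:2109.07952.
\bibitem{MW} J.~Manfredi, A.~Weitsman, On the Fatou theorem for $p$-harmonic functions.
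\emph{Comm. Partial Differential Equations} 13 (1988).
\bibitem{Ng} H.-M.~Nguyen, Some new characterizations of Sobolev spaces.
\emph{J. Funct. Anal.} 237 (2006).
\bibitem{Sa} G.~Savar\'e, Regularity results for elliptic equations in Lipschitz domains.
\emph{J. Funct. Anal.} 152 (1998).
\bibitem{SV} O.~Savin, E.~Valdinoci, Regularity of nonlocal minimal cones in dimension 2.
\emph{Calc. Var. Partial Differential Equations} 48 (2013).
\bibitem{Tr} H.~Triebel, \emph{Theory of Function Spaces}. Birkh\"auser, 1983.
\bibitem{Uh} K.~Uhlenbeck, Regularity for a class of non-linear elliptic systems.
\emph{Acta Math.} 138 (1977).
\bibitem{Zh} C.~Zhang, Gradient H\"older regularity for singular fractional $p$-Laplace
equations. arXiv:2608.16243.
\end{thebibliography}
\end{document}
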